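\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Geometric Littlewood--Offord problems without inverse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider vectors $a_1,\dots,a_n\in\CC^k$ containing $b$ disjoint bases, and an algebraic variety $S\subseteq\CC^k$. Grebennikov and Kwan bounded the probability that a randomly signed sum of these vectors lies in $S$ in terms of the density of $S$ in lattice boxes of side about $\sqrt b$. We give a two-page elementary proof of a slightly stronger theorem. It uses no inverse Littlewood--Offord theorem, no decoupling and no decomposition of the ambient space. The only geometric input is that translates of $S$ cut space into polynomially many pieces.

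We recover their bounds for irreducible varieties, polynomials of bounded Chow rank and sets in convex position. We also give a separate one-page proof, free of number theory, of the Kwan--Sauermann conjecture that they resolved.
\end{abstract}

\section{Introduction}

In what follows, $\xi_1,\dots,\xi_n$ are independent uniformly random signs. The Erd\H{o}s--Littlewood--Offord theorem \cite{Erdos,LO} states that for nonzero real numbers $a_1,\dots,a_n$ and any real $z$,
\begin{equation}\label{eq:ELO}
\PP[\xi_1a_1+\dots+\xi_na_n=z]\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}=\bigl(\sqrt{2/\pi}+o(1)\bigr)n^{-1/2}.
\end{equation}
In the geometric form of the problem, the $a_i$ are vectors and the point $z$ is replaced by a set $S$. Grebennikov and Kwan \cite{GK} discovered that this problem can often be reduced to counting lattice points in $S$. Our purpose is to give a short proof of their reduction.

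\subsection{Littlewood--Offord problem for algebraic varieties}

Following \cite{GK}, for $S\subseteq\CC^k$ and $B\ge0$ define the \emph{lattice point density}
\[
d_S(B)=\sup_\varphi\frac{|\varphi(S)\cap\ZZ^k\cap[-B,B]^k|}{(2\lfloor B\rfloor+1)^k},
\]
where $\varphi$ ranges over the affine bijections of $\CC^k$. For subsets of $\RR^k$ we use real affine bijections. Varieties are affine and may be reducible, and the degree of a variety is the sum of the degrees of its components. The main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $S\subseteq\CC^k$ be a variety of degree at most $d$, and suppose that $a_1,\dots,a_n\in\CC^k$ contain $b\ge2$ disjoint bases. Then, for some $c=c(d,k)\in(0,1)$,
\[
\PP[\xi_1a_1+\dots+\xi_na_n\in S]\le 2\,d_S\Bigl(\frac{c\sqrt b}{\log b}\Bigr).
\]
\end{theorem}

The general theorem of Grebennikov and Kwan \cite[Theorem 8.1]{GK} gives, for $\dim S\le\ell$ and some $r=r(d,k)$, the bound
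\begin{equation}\label{eq:GK}
O_{d,k}\Bigl(\bigl(d_S(\sqrt{b\log b})+(b\log b)^{-(k-\ell+1)/2}\bigr)(\log b)^r\Bigr).
\end{equation}
Theorem~\ref{thm:main} implies this with $r=3k/2$ and without the second summand. Indeed, enlarging a box loses no points, so $d_S(B)\le(3B'/B)^kd_S(B')$ whenever $0<B\le B'$ and $B'\ge1$. Both bounds are invariant under translation of $S$.

Combining Theorem~\ref{thm:main} with Pila's count of integer points gives \cite[Theorem 1.4]{GK}.

\begin{theorem}\label{thm:irreducible}
In the setting of Theorem~\ref{thm:main}, suppose that $S$ is irreducible, of dimension $\ell$ and degree $d\ge2$. Then
\[
\PP[\xi_1a_1+\dots+\xi_na_n\in S]\le O_{d,k}\bigl(b^{-(k-\ell+1-1/d)/2}(\log b)^{O_{d,k}(1)}\bigr).
\]
\end{theorem}

Some arithmetic input is unavoidable here, since repeating a single basis $b$ times turns Theorem~\ref{thm:irreducible} back into a lattice point estimate \cite[Example 1.5]{GK}.

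The next bound was conjectured by Kwan and Sauermann \cite{KS} and proved in \cite[Theorem 1.3]{GK}.

\begin{theorem}\label{thm:KS}
Let $S\subseteq\CC^k$ be a variety of dimension at most $\ell$ and degree at most $d$, and suppose that $a_1,\dots,a_n\in\CC^k$ contain $b\ge1$ disjoint bases. Then
\[
\PP[\xi_1a_1+\dots+\xi_na_n\in S]\le O_{d,k}\bigl(b^{-(k-\ell)/2}\bigr).
\]
\end{theorem}

In \cite{GK}, this is deduced from Theorem~\ref{thm:irreducible} for nonlinear components and from a form of Hal\'asz's inequality \cite{Halasz} for linear ones. That deduction remains available. We give instead a direct argument which needs neither result.

\subsection{Polynomial Littlewood--Offord problem}

A polynomial of degree $d$ has \emph{Chow rank} at most $r$ over a field $\FF\subseteq\CC$ if it is a sum of $r$ products of $d$ affine-linear forms over $\FF$. The bounds above imply \cite[Theorems 1.1 and 1.2]{GK}, which we state together. The zero polynomial counts as reducible.

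\begin{theorem}\label{thm:polynomials}
Let $F\in\FF[t_1,\dots,t_n]$ have degree $d\ge1$ and Chow rank at most $r$ over $\FF$. Let $1\le b\le n$, and write $p=\PP[F(\xi_1,\dots,\xi_n)=0]$.
\begin{enumerate}
\item[(1)] If fixing fewer than $b$ of the signs never makes $F(\xi_1,\dots,\xi_n)$ identically zero, then $p\le O_{d,r}(b^{-1/2})$.
\item[(2)] Suppose that $d\notin\{1,3\}$, and that $F$ differs in at least $bn^{d-1}$ coefficients from every reducible complex polynomial of degree at most $d$. Then $p\le O_{d,r,\eps}(b^{-1+\eps})$ for every $\eps>0$.
\item[(3)] Suppose that $b\ge2$, and that substituting $\pm1$ for fewer than $b$ variables always leaves a polynomial of degree $d$ that is irreducible over $\FF$. Then $p\le O_{d,r}\bigl(b^{-1+1/(2d)}(\log b)^{O_{d,r}(1)}\bigr)$.
\end{enumerate}
\end{theorem}

Part (1) is now known with no assumption on the rank, by a short argument found by GPT-6 Pro and written up by Grebennikov \cite{Greb}. That work concerns a single equation and the exponent $1/2$. It does not address higher codimension, or the improvements in (2) and (3), which go back to a conjecture of Costello \cite{Costello}. For these, and for Theorem~\ref{thm:main}, we know of no earlier proof other than that of \cite{GK}.

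\subsection{Littlewood--Offord problem for general sets}

Our reduction is not specific to varieties. It also gives \cite[Theorems 1.6 and 1.7]{GK}, which settled a conjecture of Fox, Kwan and Spink \cite{FKS}.

\begin{theorem}\label{thm:convex}
Let $S\subseteq\RR^k$ be in convex position, let $a_1,\dots,a_n\in\RR^k$, and write $p=\PP[\xi_1a_1+\dots+\xi_na_n\in S]$.
\begin{enumerate}
\item[(1)] If the $a_i$ contain $b\ge2$ disjoint bases, then $p\le O_k\bigl(b^{-k/(k+1)}(\log b)^3\bigr)$.
\item[(2)] If the $a_i$ are nonzero, then $p\le\bigl(2\sqrt{2/\pi}+o_k(1)\bigr)n^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the idea and its sources. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:prelim} and~\ref{sec:reduction}. Sections~\ref{sec:varieties}, \ref{sec:polynomials} and~\ref{sec:convex} treat the other results on varieties, polynomials and convex position, respectively.

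\emph{Basic notation.} We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and $1_S$ for the indicator function of $S$. Implicit constants may depend on the subscripted parameters.

\section{Proof outline}\label{sec:outline}

The proof in \cite{GK} first treats sums with polynomially large point probabilities. It iterates the optimal inverse theorem of Nguyen and Vu \cite{NV} to place most of the vectors in a generalized arithmetic progression. The general case is then reduced to this one by splitting $\CC^k$ into two subspaces. The splitting is built recursively, and each step uses iterated decoupling and the inverse theorem again.

We do not determine the structure of the vectors at all. Write $X=\sum_i\xi_ia_i$ and $g(x)=\PP[X+x\in S]$. It is enough to find \emph{one} basis along which $g$ varies slowly. Then $g$ stays close to its supremum on a large lattice box, while its average over any such box is at most the lattice point density.

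The change in $g$ under a shift by $2a_i$ is controlled by the correlation of $\xi_i$ with events of the form $X+x\in S$. Choose the worst translate $x_i$ for each $i$. If $S$ is a variety, the $n$ events $X+x_i\in S$ have only polynomially many joint outcomes. Together they reveal $O(\log n)$ bits about the signs, so a typical correlation is $O(\sqrt{\log n/n})$.

We need this estimate \emph{relative} to $\sup g$, which is small. To get it, we set aside part of the sum and average over polynomially many independent copies of that part. This replaces each indicator by a function of size about $\sup g$, and the number of joint outcomes remains polynomial.

The two lemmas in Section~\ref{sec:prelim} are standard. Proving almost-periodicity by sampling is an idea of Croot and Sisask \cite{CS}, and Sisask \cite{Sisask} combined it with bounded VC-dimension to obtain uniform almost-periods under a small sumset hypothesis. The pigeonhole argument that chooses which part to set aside resembles the one in \cite[Theorem 4.4]{GK}. The new step is Proposition~\ref{prop:smooth}, which finds uniform almost-periods among the given vectors, with no additive hypothesis.

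\section{Notation and preliminaries}\label{sec:prelim}

Let $\FF$ be $\RR$ or $\CC$. For a sequence $A=(a_1,\dots,a_n)$ in $\FF^k$ and a set $S\subseteq\FF^k$, put
\[
\rho(A,S)=\sup_{x\in\FF^k}\PP[\xi_1a_1+\dots+\xi_na_n+x\in S].
\]
Deleting terms of $A$ cannot decrease $\rho(A,S)$, as one sees by conditioning on their signs. So when $A$ contains $b$ disjoint bases, we may assume that it consists of exactly these bases.

The first lemma is the level-one inequality \cite{Chang,Talagrand}, averaged over the parts of a partition; see also \cite{IMR}.

\begin{lemma}\label{lem:entropy}
If $\Pi$ is a function of $\xi=(\xi_1,\dots,\xi_n)$ taking at most $M$ values, then
\[
\sum_{i=1}^n\EE\bigl[\EE[\xi_i\mid\Pi]^2\bigr]\le2\ln M.
\]
\end{lemma}

\begin{proof}
Consider a value $\pi$ taken with probability $p_\pi>0$, and let $u=\EE[\xi\mid\Pi=\pi]\in\RR^n$. By Jensen's inequality,
\[
e^{|u|^2}\le\EE[e^{u\cdot\xi}\mid\Pi=\pi]\le p_\pi^{-1}\prod_i\cosh u_i\le p_\pi^{-1}e^{|u|^2/2}.
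\]
Hence $|u|^2\le2\ln(1/p_\pi)$. Average over $\pi$ and use $\sum_\pi p_\pi\ln(1/p_\pi)\le\ln M$.
\end{proof}

Given $S$ and a list of points $w_1,\dots,w_q$, the \emph{pattern} of a point $y$ is the set $\{j:y+w_j\in S\}$. To count patterns we use one fact from algebraic geometry, which is immediate for hypersurfaces.

\begin{fact}[{see \cite[Proposition 3]{Heintz}}]\label{fact:equations}
A variety of degree at most $d$ in $\CC^k$ is the common zero set of a family of polynomials of degree at most $d$.
\end{fact}

The reducible case follows from the irreducible one by taking products. The next bound is essentially due to Heintz \cite{Heintz}, and the proof is that of R\'onyai, Babai and Ganapathy \cite{RBG}.

\begin{lemma}\label{lem:patterns}
If $S\subseteq\CC^k$ is a variety of degree at most $d$, then any list of $q$ points gives rise to at most $(dq+1)^k$ patterns.
\end{lemma}

\begin{proof}
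Let $y_1,\dots,y_M$ have distinct patterns $J_1,\dots,J_M$, ordered so that $|J_1|\le\dots\le|J_M|$. For each $s$ and each $j\notin J_s$, choose a polynomial of degree at most $d$ that vanishes on $S-w_j$ but not at $y_s$. Let $P_s$ be the product of these polynomials over $j\notin J_s$. Then $P_s(y_s)\ne0$. If $t>s$, then $J_t\not\subseteq J_s$, so $P_s(y_t)=0$. Thus $P_1,\dots,P_M$ are linearly independent polynomials of degree at most $dq$ in $k$ variables.
\end{proof}

\section{Reduction to lattice point counting}\label{sec:reduction}

We prove the reduction for any set with few patterns. Let $\Sigma(A)$ be the set of linear combinations of the terms of $A$ with coefficients in $\{-1,0,1\}$.

\begin{theorem}\label{thm:reduction}
Let $S\subseteq\FF^k$, let $A$ consist of $b\ge2$ bases of $\FF^k$, and let $H\ge1$. Suppose that, for every list of at most $b^{k+1}$ points, the elements of $\Sigma(A)$ have at most $2^H$ patterns. Then
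\[
\rho(A,S)\le2\,d_S(B),\qquad\text{where}\quad B=\frac1{32k}\sqrt{\frac b{H\log b}}.
\]
\end{theorem}

The key is the following smoothness estimate.

\begin{proposition}\label{prop:smooth}
Let $X=\xi_1a_1+\dots+\xi_na_n$, and let $Z$ be a finitely supported random vector independent of the signs. Put
\[
g(x)=\PP[X+Z+x\in S],\qquad D_i=\sup_x|g(x+2a_i)-g(x)|,\qquad\sigma=\sup_x\PP[Z+x\in S].
\]
Suppose that $\sigma>0$ and that, for every list of $n\lceil1/\sigma\rceil$ points, the values of $X$ have at most $2^H$ patterns. Then $\sum_{i=1}^nD_i^2\le16\sigma^2H$.
\end{proposition}

\begin{proof}
Let $c_i(x)=\EE[\xi_i1_S(X+Z+x)]$. Then $g(x)\pm c_i(x)=\PP[X+Z+x\in S\mid\xi_i=\pm1]$. Changing $\xi_i$ from $-1$ to $1$ adds $2a_i$ to $X$, so
\[
g(x+2a_i)-c_i(x+2a_i)=g(x)+c_i(x).
\]
Hence $D_i\le2\sup_x|c_i(x)|$. It therefore suffices to show that $\sum_ic_i(x_i)^2\le4\sigma^2H$ for arbitrary points $x_1,\dots,x_n$.

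Let $N=\lceil1/\sigma\rceil$. Take copies $Z_1,\dots,Z_N$ of $Z$, independent of each other and of the signs, and set
\[
F_i=\frac1N\sum_{t=1}^N1_S(X+Z_t+x_i).
\]
Then $\EE[\xi_iF_i]=c_i(x_i)$. Given the signs, $F_i$ is an average of $N$ independent indicators, each with mean at most $\sigma$. Thus
\[
\EE[F_i^2]\le\sigma^2+\sigma/N\le2\sigma^2.
\]

Let $\Pi$ be the pattern of $X$ with respect to the list of $nN$ points $Z_t+x_i$, and let $\eta_i=\EE[\xi_i\mid\Pi,Z_1,\dots,Z_N]$. Since $\Pi$ determines $F_i$, the Cauchy--Schwarz inequality gives
\[
c_i(x_i)^2=\EE[\eta_iF_i]^2\le2\sigma^2\,\EE[\eta_i^2].
\]
Once $Z_1,\dots,Z_N$ are fixed, $\Pi$ is a function of the signs with at most $2^H$ values. So Lemma~\ref{lem:entropy} gives $\sum_i\EE[\eta_i^2]\le2H$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:reduction}}]
We may assume that $S$ is nonempty, so that $d_S(B)\ge(2\lfloor B\rfloor+1)^{-k}$. This settles the case $B<1$. If $B\ge1$, it gives $d_S(B)\ge b^{-k}$. So we may assume that $B\ge1$ and $\rho(A,S)\ge b^{-k}$.

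\textbf{Splitting the sum.} Let $L=\lceil k\log b\rceil$ and $m=\lfloor b/L\rfloor$. As $B\ge1$, we have $b\ge L$, and hence $b/(4k\log b)\le m\le b/k$. Form $L$ disjoint groups of $m$ bases each. Let $A_j$ consist of the first $j$ groups, and put $\rho_j=\rho(A_j,S)$. Then
\[
1=\rho_0\ge\rho_1\ge\dots\ge\rho_L\ge\rho(A,S)\ge b^{-k}\ge2^{-L},
\]
so $\rho_{j-1}\le2\rho_j$ for some $j$. Let $X$ be the random sum over the $j$th group, and let $Z$ be the random sum over $A_{j-1}$. In the notation of Proposition~\ref{prop:smooth}, we have $\sup g=\rho_j$ and $b^{-k}\le\sigma=\rho_{j-1}\le2\rho_j$.

\textbf{Choosing a basis.} Since $km\lceil1/\sigma\rceil\le b^{k+1}$, the proposition applies, and the sum of $D_i^2$ over the $j$th group is at most $64\rho_j^2H$. One of the $m$ bases in this group contributes at most a $1/m$ fraction of that sum. Relabel this basis as $a_1,\dots,a_k$. By Cauchy--Schwarz,
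\[
D_1+\dots+D_k\le8\rho_j\sqrt{kH/m}\le16k\rho_j\sqrt{H(\log b)/b}=\frac{\rho_j}{2B}.
\]

\textbf{Averaging over a box.} For $t\in\ZZ^k\cap[-B,B]^k$, write $v_t=2t_1a_1+\dots+2t_ka_k$. By the triangle inequality, for every $x$,
\[
g(x)\le g(x+v_t)+\rho_j/2=\PP[X+Z+x+v_t\in S]+\rho_j/2.
\]
For each outcome of $X+Z$, the proportion of $t$ with $X+Z+x+v_t\in S$ is at most $d_S(B)$, because $2a_1,\dots,2a_k$ is a basis. Averaging over $t$ therefore gives $g(x)\le d_S(B)+\rho_j/2$. Taking the supremum over $x$, we obtain $\rho(A,S)\le\rho_j\le2d_S(B)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Keep only the $b$ bases. By Lemma~\ref{lem:patterns}, a list of at most $b^{k+1}$ points gives at most $(db^{k+1}+1)^k$ patterns. So Theorem~\ref{thm:reduction} applies with $H=k(k+2+\log d)\log b$.
\end{proof}

\section{Algebraic varieties: proofs of Theorems~\ref{thm:irreducible} and~\ref{thm:KS}}\label{sec:varieties}

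\subsection{Number theory}

Write $N_S(B)=|S\cap\ZZ^k\cap[-B,B]^k|$. We use the same counting results as \cite{GK}. The Schwartz--Zippel bound states that $N_S(B)\le d(2B+1)^\ell$ for a variety of dimension at most $\ell$ and degree at most $d$; see \cite[Lemma 14]{BT}. For irreducible varieties one can do better.

\begin{theorem}[Pila \cite{Pila95,Pila96}]\label{thm:Pila}
If $S\subseteq\CC^k$ is irreducible, of dimension $\ell$ and degree $d$, then for $B\ge2$ we have $N_S(B)\le O_{d,k}\bigl(B^{\ell-1+1/d}(\log B)^{O_d(1)}\bigr)$.\footnote{No assumption on the field of definition is needed. If $S$ is not defined over $\QQ$, its integer points also lie on a conjugate variety different from $S$, and the B\'ezout and Schwartz--Zippel bounds give $O_{d,k}(B^{\ell-1})$.}
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:irreducible}}]
Affine bijections preserve irreducibility, dimension and degree. So Theorem~\ref{thm:Pila} gives $d_S(B)\le O_{d,k}\bigl(B^{-(k-\ell+1-1/d)}(\log B)^{O_d(1)}\bigr)$ for $B\ge2$. We may assume that $b$ is large, and Theorem~\ref{thm:main} finishes the proof.
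\end{proof}

\subsection{A direct proof of the Kwan--Sauermann conjecture}

This subsection is independent of Section~\ref{sec:reduction}. We bound the number of solutions by the dimension of a graded algebra, as in the Hilbert function method of Smolensky \cite{Smolensky}. A filtration then reduces the problem to vectors along the coordinate axes, where we can use the linear-algebraic form of Sperner's theorem (compare \cite{Stanley}). A different dimension count on the cube underlies \cite{Greb}.

\begin{fact}\label{fact:Sperner}
On the algebra $\CC[u_1,\dots,u_N]/(u_1^2,\dots,u_N^2)$, multiplication by $u_1+\dots+u_N$ has corank $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt{N+1}$.
\end{fact}

This holds because the inclusion matrices between consecutive levels of the Boolean lattice have full rank \cite{Gottlieb}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:KS}}]
By a union bound over components, we may assume that $S$ is irreducible of dimension $\ell<k$. We may also assume that the vectors form exactly $b$ bases, so $n=kb$.

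\textbf{Choosing equations.} Take generic linear coordinates, so that the projective closure of $S$ misses the subspace at infinity given by $x_1=\dots=x_\ell=0$. For $i>\ell$, projection to the coordinates $(x_1,\dots,x_\ell,x_i)$ maps $S$ onto a hypersurface of degree at most $d$ whose closure misses the point at infinity of the $x_i$-axis. Multiplying its equation by a power of $x_i$, we get a polynomial $f_i(x_1,\dots,x_\ell,x_i)$ of degree $d$ that vanishes on $S$ and contains the monomial $x_i^d$.

Let $J\subseteq\CC[x_1,\dots,x_k]$ be the ideal generated by the degree-$d$ parts $f_i^*$ of these polynomials. For a finite-dimensional module $M$ over $\CC[x_1,\dots,x_k]$, put $\gamma(M)=\dim(M/JM)$. For any submodule $M'$ we have $\gamma(M)\le\gamma(M')+\gamma(M/M')$.

\textbf{Passing to top degree.} Let $R=\CC[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, and let $x_i$ act on $R$ as multiplication by the $i$th coordinate of $\sum_st_sa_s$. Let $\Omega$ be the set of sign vectors $t$ with $\sum_st_sa_s\in S$. Choose monomials forming a basis of the graded space $R/JR$. On $\Omega$, each of the homogeneous relations $t_s^2$ and $f_i^*(\sum_st_sa_s)$ agrees with a polynomial of lower degree. By induction on degree, the chosen monomials span all functions on $\Omega$. Hence $|\Omega|\le\gamma(R)$.

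\textbf{Keeping one direction from each basis.} Write $R=R_1\otimes\dots\otimes R_b$, where $R_j$ is generated by the $k$ variables of the $j$th basis. Then $x_i$ acts as $L_{i1}+\dots+L_{ib}$, where $L_{1j},\dots,L_{kj}$ form a basis of the degree-one part of $R_j$. Assign to each $j$ a direction $i(j)\in\{\ell+1,\dots,k\}$, using every such direction at least $\lfloor b/k\rfloor$ times.

Let $K_j\subseteq R_j$ be spanned by the monomials of degree at least two and the $L_{ij}$ with $i\ne i(j)$. Then $R_j/K_j\cong\CC[u_j]/(u_j^2)$, with $x_{i(j)}$ acting as $u_j$ and the other $x_i$ acting as zero. Since the $x_i$ raise degree, the graded module $K_j$ has a filtration with $2^k-2$ one-dimensional quotients, on which every $x_i$ acts as zero.

Tensoring these filtrations gives a filtration of $R$. Its quotients are the modules
\[
Q_T=\CC[u_j:j\in T]/(u_j^2:j\in T),\qquad T\subseteq\{1,\dots,b\},
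\]
where $x_i$ acts as the sum of the $u_j$ with $j\in T$ and $i(j)=i$. The module $Q_T$ occurs $(2^k-2)^{b-|T|}$ times. If $T$ contains each index independently with probability $\theta=2^{1-k}$, it follows that
\[
2^{-n}|\Omega|\le2^{-n}\gamma(R)\le\EE\bigl[2^{-|T|}\gamma(Q_T)\bigr].
\]

\textbf{Counting.} On $Q_T$, the variables $x_1,\dots,x_\ell$ act as zero, so $f_i^*$ acts as a nonzero multiple of $x_i^d$. Let $N_i$ be the number of $j\in T$ with $i(j)=i$. Then $Q_T/JQ_T$ is the tensor product, over $i>\ell$, of the cokernels of the $d$th powers of the maps in Fact~\ref{fact:Sperner} with $N=N_i$. Taking a $d$th power multiplies corank by at most $d$, so
\[
2^{-|T|}\gamma(Q_T)\le\prod_{i>\ell}\frac d{\sqrt{N_i+1}}.
\]
The $N_i$ are independent binomial variables, each with at least $\lfloor b/k\rfloor$ trials, so $\EE[1/(N_i+1)]\le k/(\theta b)$. By Jensen's inequality, $2^{-n}|\Omega|\le(d^2k2^{k-1}/b)^{(k-\ell)/2}$.
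\end{proof}

\section{Polynomials: proof of Theorem~\ref{thm:polynomials}}\label{sec:polynomials}

The deductions in this section follow \cite{GK}, and we include them for completeness. The first lemma appears in similar forms in \cite{GK,KS}.

\begin{lemma}\label{lem:drop}
Let $b\ge1$. From any finite sequence in a $k$-dimensional vector space, one can delete at most $k^2(b-1)$ terms so that the remaining terms contain $b$ disjoint bases of their span (or span the zero space).
\end{lemma}

\begin{proof}
While the conclusion fails, delete a maximal family of disjoint bases of the current span. Each round removes at most $k(b-1)$ terms and lowers the dimension of the span.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f\in\CC[x_1,\dots,x_k]$ be irreducible of degree $d$, and not proportional to a polynomial over the subfield $\FF$. Then its zeros in $\FF^k$ lie in a variety of dimension at most $k-2$ and degree at most $d^2$.
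\end{lemma}

\begin{proof}
Write $f=\sum_j\lambda_jf_j$, where the $\lambda_j\in\CC$ are linearly independent over $\FF$ and the $f_j$ are nonzero polynomials over $\FF$ of degree at most $d$. Every zero of $f$ in $\FF^k$ is a zero of $f_1$. As $f$ does not divide $f_1$, B\'ezout's theorem shows that $\{f=f_1=0\}$ is a suitable variety.
\end{proof}

We also need a case of the affine dimension growth theorem, due to Vermeulen \cite[Theorem 1.2]{Vermeulen} for $d\ge4$ and to Browning and Gorodnik \cite[Theorem 1.11]{BG} for $d=2$.

\begin{theorem}\label{thm:growth}
Let $f\in\QQ[x_1,\dots,x_k]$ have degree $d=2$ or $d\ge4$, and suppose that its degree-$d$ part is irreducible over $\CC$. Then its zero set $S$ satisfies $N_S(B)\le O_{d,k,\eps}(B^{k-2+\eps})$ for all $B\ge1$ and $\eps>0$.
\end{theorem}

The cited results cover absolutely irreducible $f$ that are not polynomials in two linear forms. Our hypothesis implies this, since binary forms split over $\CC$. By Lemma~\ref{lem:descent} and the Schwartz--Zippel bound, the estimate also holds for complex coefficients. The hypothesis is then invariant under affine bijections, so
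\begin{equation}\label{eq:growth}
d_S(B)\le O_{d,k,\eps}(B^{-2+\eps}).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:polynomials}}]
We may assume that $b$ is large in terms of $d$ and $r$. With $k=dr$, write $F(t)=f(t_1a_1+\dots+t_na_n)$, where $a_i\in\FF^k$ and $\deg f\le d$. Apply Lemma~\ref{lem:drop} with $b_0=\lceil b/(2k^2)\rceil$ in place of $b$, and condition on the signs of the deleted vectors. There are fewer than $b/2$ of them.

The resulting polynomial has the form $F_*(t)=f_*(\sum_{i\in I}t_ia_i)$. Here $f_*$ is a polynomial on the span $V\cong\FF^{k'}$ of the remaining vectors $(a_i)_{i\in I}$, and these vectors contain $b_0$ disjoint bases of $V$. Up to an invertible linear substitution, $F_*$ is $f_*$ with dummy variables added. So the two polynomials have the same degree, and irreducibility of $F_*$, or of its top-degree part, passes to $f_*$. Let $S\subseteq\CC^{k'}$ be the zero set of $f_*$.

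(1) Here $f_*\ne0$. Either $S$ is empty, or it is a hypersurface of degree at most $d$ and Theorem~\ref{thm:KS} gives the bound $O_{d,r}(b_0^{-1/2})$.

(2) The degree-$d$ part of $F_*$ consists of the degree-$d$ terms of $F$ that avoid the deleted variables. It differs from $F$ in at most $(b/2+d)n^{d-1}<bn^{d-1}$ coefficients, so it is nonzero and irreducible over $\CC$. Thus \eqref{eq:growth} holds for $S$, and Theorem~\ref{thm:main} gives the bound $O_{d,r,\eps}(b_0^{-1+\eps})$.

(3) Here $f_*$ has degree $d$ and is irreducible over $\FF$. If it is irreducible over $\CC$, apply Theorem~\ref{thm:irreducible} with $\ell=k'-1$, or Theorem~\ref{thm:KS} when $d=1$. Otherwise, none of its complex irreducible factors is proportional to a polynomial over $\FF$. The random sum lies in $\FF^{k'}$, so by Lemma~\ref{lem:descent} and Theorem~\ref{thm:KS}, each factor vanishes with probability $O_{d,r}(1/b_0)$.
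\end{proof}

\section{Sets of points in convex position: proof of Theorem~\ref{thm:convex}}\label{sec:convex}

As in \cite{GK}, we use two known bounds for a set $S\subseteq\RR^k$ in convex position. Andrews' theorem \cite{Andrews} gives $d_S(B)\le O_k(B^{-2k/(k+1)})$. Fox, Kwan and Spink \cite[Theorem 1.9(2)]{FKS} proved that every sequence $A$ of nonzero vectors satisfies
\begin{equation}\label{eq:FKS}
\rho(A,S)\le O_k\bigl(\rho(A,\{0\})^{1/(k2^{k-1})}\bigr).
\end{equation}
In place of the optimal inverse theorem, it suffices to take a maximal dissociated subsequence, a device familiar from \cite{TV}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:convex}}]
(1) Let $A$ consist of the $b$ bases. Choose a maximal subsequence $\Lambda$ with no nontrivial linear relation with coefficients in $\{-1,0,1\}$. Its signed sums are distinct, so $\rho(A,\{0\})\le2^{-|\Lambda|}$. If $|\Lambda|\ge k2^{k-1}\log b$, then \eqref{eq:FKS} gives $p\le O_k(1/b)$.

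Otherwise, maximality shows that every term of $A$ lies in $\Sigma(\Lambda)$. Hence $|\Sigma(A)|\le(2kb+1)^{|\Lambda|}$. There are no more patterns than points, so Theorem~\ref{thm:reduction} applies with $H=C_k(\log b)^2$ for a constant $C_k$. Then $B$ has order $\sqrt b/(\log b)^{3/2}$, and Andrews' theorem gives the claim.

(2) Fix $\eps\in(0,1)$ and apply Lemma~\ref{lem:drop} with $b=\lceil\eps n/k^2\rceil$. Condition on the signs of the deleted vectors, of which there are fewer than $\eps n$. If the remaining vectors span a space of dimension at least two, then (1), applied in that space, gives probability $o_{k,\eps}(n^{-1/2})$. If they span a line, then each translate of $S$ meets this line in at most two points, and \eqref{eq:ELO} gives the bound $(2\sqrt{2/\pi}+o(1))((1-\eps)n)^{-1/2}$. Now let $\eps\to0$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses algebra only through Lemma~\ref{lem:patterns}. If the translates of a set $S$ have VC-dimension at most $v$, then the Sauer--Shelah lemma bounds the number of patterns for $q$ points by $(q+1)^v$. So Theorem~\ref{thm:main} holds for every such set, with $c=c(v,k)$. This includes all semialgebraic sets and, more generally, all sets definable in an o-minimal expansion of the real field.

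Some hypothesis of this kind is necessary. Let $a_1,\dots,a_n\in\RR$ be linearly independent over $\QQ$, and let $S$ be the set of all their signed sums. Then the random sum always lies in $S$, although $S$ has at most two points in any arithmetic progression.

Finally, we do not know whether the logarithm in Theorem~\ref{thm:main} can be removed, giving the bound $O_{d,k}(d_S(\sqrt b))$. By \cite[Example 1.5]{GK}, that bound would be optimal for every variety, up to a constant factor.

\begin{thebibliography}{99}\small
\bibitem{Andrews} G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, \emph{Trans. Amer. Math. Soc.} 106 (1963).
\bibitem{BG} T. D. Browning and A. Gorodnik, Power-free values of polynomials on symmetric varieties, \emph{Proc. Lond. Math. Soc.} 114 (2017).
\bibitem{BT} B. Bukh and J. Tsimerman, Sum-product estimates for rational functions, \emph{Proc. Lond. Math. Soc.} 104 (2012).
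\bibitem{Chang} M.-C. Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002).
\bibitem{Costello} K. P. Costello, Bilinear and quadratic variants on the Littlewood--Offord problem, \emph{Israel J. Math.} 194 (2013).
\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945).
\bibitem{FKS} J. Fox, M. Kwan and H. Spink, Geometric and o-minimal Littlewood--Offord problems, \emph{Ann. Probab.} 51 (2023).
\bibitem{Gottlieb} D. H. Gottlieb, A certain class of incidence matrices, \emph{Proc. Amer. Math. Soc.} 17 (1966).
\bibitem{Greb} A. Grebennikov, Optimal bound for the polynomial Littlewood--Offord problem, arXiv:2610.08708 (2026).
\bibitem{GK} A. Grebennikov and M. Kwan, Geometric Littlewood--Offord problems via lattice point counting, arXiv:2505.24699 (2025).
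\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977).
\bibitem{Heintz} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983).
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, An entropic proof of Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014).
\bibitem{KS} M. Kwan and L. Sauermann, Resolution of the quadratic Littlewood--Offord problem, \emph{Compos. Math.} 161 (2025).
\bibitem{LO} J. E. Littlewood and A. C. Offord, On the number of real roots of a random algebraic equation. III, \emph{Mat. Sbornik} 12 (1943).
\bibitem{NV} H. Nguyen and V. Vu, Optimal inverse Littlewood--Offord theorems, \emph{Adv. Math.} 226 (2011).
\bibitem{Pila95} J. Pila, Density of integral and rational points on varieties, \emph{Ast\'erisque} 228 (1995).
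\bibitem{Pila96} J. Pila, Density of integer points on plane algebraic curves, \emph{Int. Math. Res. Not.} (1996).
\bibitem{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy, On the number of zero-patterns of a sequence of polynomials, \emph{J. Amer. Math. Soc.} 14 (2001).
\bibitem{Sisask} O. Sisask, Convolutions of sets with bounded VC-dimension are uniformly continuous, \emph{Discrete Anal.} 2021:1.
\bibitem{Smolensky} R. Smolensky, On representations by low-degree polynomials, \emph{Proc. 34th FOCS} (1993).
\bibitem{Stanley} R. P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980).
\bibitem{Talagrand} M. Talagrand, How much are increasing sets positively correlated?, \emph{Combinatorica} 16 (1996).
\bibitem{TV} T. Tao and V. Vu, Inverse Littlewood--Offord theorems and the condition number of random discrete matrices, \emph{Ann. of Math.} 169 (2009).
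\bibitem{Vermeulen} F. Vermeulen, Dimension growth for affine varieties, arXiv:2311.05433.
\end{thebibliography}

\end{document}
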